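\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Concave-convex problems up to the sharp threshold]{Two positive solutions up to the sharp threshold for subcritical and critical concave-convex problems with sign changing weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the equation $-\Delta_pu=\lambda u^{q-1}+fu^{\gamma-1}$, $1<q<p<\gamma\le p^*$, on an arbitrary bounded domain, with a bounded weight satisfying $f^+\not\equiv0$. Positive solutions exist exactly for $\lambda$ in a bounded interval $(0,\Lambda]$. For $\lambda<\Lambda$ there are at least two: always if $\gamma<p^*$, and under a flatness condition on $f$, which we prove to be sharp, if $\gamma=p^*$. In particular, the critical Ambrosetti-Brezis-Cerami theorem holds for all $1<q<p<N$. The least solution stays in the positive part of the Nehari manifold up to $\Lambda$, whereas the negative part may contain no positive solution near $\Lambda$.
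\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{P}\tag{$P_\lambda$}
-\Delta_p u=\lambda|u|^{q-2}u+f|u|^{\gamma-2}u\ \ \mbox{in }\Omega,\qquad u\in X:=W_0^{1,p}(\Omega).
\end{equation}
Here $\Omega\subset\mathbb R^N$ is any bounded domain, $\lambda>0$, $f\in L^\infty(\Omega)$ and $1<q<p<\gamma\le p^*$, $\gamma<\infty$. As usual $p^*=Np/(N-p)$ if $p<N$, and $p^*=\infty$ otherwise. With $\|u\|^p=\int|\nabla u|^p$ and $F(u)=\int f|u|^\gamma$, solutions are the critical points of
$$
\Phi_\lambda(u)=\frac1p\|u\|^p-\frac\lambda q\|u\|_q^q-\frac1\gamma F(u).
$$
We write $D_{uu}\Phi_\lambda(u)(u,u)$ for the second derivative of $t\mapsto\Phi_\lambda(tu)$ at $t=1$, and $z\in X$ for the positive solution of $-\Delta_pz=z^{q-1}$. The threshold of existence is
$$
\Lambda=\sup\{\lambda>0:\ \eqref{P}\mbox{ has a positive solution}\}.
$$
When $\gamma=p^*$ we put
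\begin{equation}\label{sigma}
a=\frac{N-p}{p},\qquad \sigma=\min\{a,\,N-aq\},
\end{equation}
and use the following condition: for some $x_0\in\Omega$,
\begin{equation}\label{F}\tag{$\mathrm F$}
f(x)\ge\|f^+\|_\infty-o(|x-x_0|^\sigma)\quad\mbox{for a.e. $x$, as }x\to x_0 .
\end{equation}

Our main theorem reads as follows.

\begin{thm}\label{T1}
Let $f^+\not\equiv0$. Then $0<\Lambda<\infty$, and:
\begin{description}
\item[(i)] for every $\lambda\in(0,\Lambda]$, problem \eqref{P} has a least positive solution $u_\lambda$. It is nondecreasing in $\lambda$, and $D_{uu}\Phi_\lambda(u_\lambda)(u_\lambda,u_\lambda)>0$;
\item[(ii)] for every $\lambda\in(0,\Lambda)$, $\Phi_\lambda$ has a positive local minimizer in $X$. If $\gamma<p^*$, or if $\gamma=p^*$ and \eqref{F} holds, then \eqref{P} has a second positive solution $w_\lambda\ge u_\lambda$;
\item[(iii)] as $\lambda\downarrow0$, $\lambda^{-\frac1{p-q}}u_\lambda\to z$ in $X$, and
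$$
\big|\lambda^{-\frac1{p-q}}u_\lambda-z\big|\le C\lambda^{\frac{\gamma-p}{p-q}}z\quad\mbox{in }\Omega .
$$
\end{description}
\end{thm}

One might hope to weaken \eqref{F}, or to have $D_{uu}\Phi_\lambda(w_\lambda)(w_\lambda,w_\lambda)<0$ on the whole interval $(0,\Lambda)$. The next theorem shows that $o$ cannot be replaced by $O$ in \eqref{F}, and that the second hope is false.

\begin{thm}\label{T2}
Let $\Omega$ be the unit ball and $N\ge2$.
\begin{description}
\item[(i)] If $\gamma=p^*$ and $f=1-\frac12|x|^\sigma$, then \eqref{P} has exactly one positive solution for all small $\lambda>0$.
\item[(ii)] If $\gamma<p^*$ and $f\equiv1$, then for all $\lambda\le\Lambda$ close to $\Lambda$, every positive solution $w$ of \eqref{P} satisfies $D_{uu}\Phi_\lambda(w)(w,w)>0$.
\end{description}
\end{thm}

The pattern of two solutions below $\Lambda$, one at $\Lambda$ and none above was found by Ambrosetti-Brezis-Cerami \cite{ABC} for $p=2$, $f\equiv1$. For $p\ne2$ it was obtained in the subcritical case by Ambrosetti-Garc\'ia Azorero-Peral \cite{AGP} in a ball, and by Garc\'ia Azorero-Manfredi-Peral \cite{GMP} in smooth domains. In the critical case the second solution of \cite{GP,GMP} requires
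\begin{equation}\label{old}
\frac{2N}{N+2}<p<3,\qquad\mbox{or}\qquad p\ge3\ \mbox{ and }\ q>p^*-\frac2{p-1};
\end{equation}
see also the account in Zhang \cite{Z}. The work closest to Theorem \ref{T1} is that of de Figueiredo-Gossez-Ubilla \cite{FGU1,FGU2}. They allow sign changing weights which are positive on some ball, in smooth domains, and keep restrictions of the type \eqref{old} at critical growth. For $\gamma<p^*$, smooth $\Omega$ and such weights, the existence and multiplicity assertions of Theorem \ref{T1} should be credited to them.

A second line of work minimizes over the Nehari manifold; see Il'yasov \cite{I} and Brown-Wu \cite{BW}. This method applies directly below the extremal value $\lambda^*$, the first parameter at which a fibering map has a degenerate critical point. For $\gamma<p^*$, $\partial\Omega\in C^1$ and $f^+\not\equiv0$, Silva-Macedo \cite{SM} proved that, for some $\varepsilon>0$ and all $\lambda\in(0,\lambda^*+\varepsilon)$, there are two positive solutions, one with each sign of $D_{uu}\Phi_\lambda(u)(u,u)$. They also found the limit in \textbf{(iii)} for their first branch. In their setting, therefore, $\Lambda\ge\lambda^*+\varepsilon$, and on $(0,\lambda^*+\varepsilon)$ their solution with the negative sign can serve as $w_\lambda$.

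Theorem \ref{T1} replaces $\lambda^*+\varepsilon$ by the optimal value $\Lambda$. It needs neither boundary regularity nor an open set on which $f>0$. It also covers the critical exponent for all $1<q<p<N$, which to our knowledge is new even for $f\equiv1$ in a ball. Theorem \ref{T2}\,\textbf{(ii)} shows that the sign information of \cite{SM} on $w_\lambda$ cannot be carried up to $\Lambda$.

The mountain pass scheme is that of \cite{ABC,BN}, with two new estimates. The first is a remainder term in the Picone inequality of Brasco-Franzina \cite{BF}, which descends from D\'iaz-Sa\'a \cite{DS}. Combined with cutting competitors at a supersolution, a device used for $p=2$ by Alama \cite{A}, it gives local minimizers without a strong comparison principle or $C^1(\overline\Omega)$ estimates. The second is an energy estimate for a Talenti bubble truncated at the radius where its gradient has size one; this removes \eqref{old}. Truncations by composition, and truncation radii tied to the concentration scale, appear for fractional problems in \cite{MPSY,Z}.

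Section 2 contains the technical tools. Section 3 constructs $u_\lambda$, and Section 4 the local minimizer and $w_\lambda$. Section 5 deals with $\lambda\downarrow0$, and Section 6 with the two examples. The theorems are assembled in Section 7. The Appendix contains the facts on radial solutions and a table of notation.

We assume $f^+\not\equiv0$ throughout. The letters $c,C$ stand for positive constants whose values may vary.

\section{Technical Results}

Put $K=\|f\|_\infty$ and, for $s\ge0$,
$$
g_\lambda(x,s)=\lambda s^{q-1}+f(x)s^{\gamma-1},\qquad G_\lambda(x,s)=\int_0^sg_\lambda(x,t)\,dt .
$$
We write $u\vee v=\max\{u,v\}$, $u\wedge v=\min\{u,v\}$ and $[0,u]=\{v\in X:0\le v\le u\}$. A solution $u$ of \eqref{P} satisfies $\|u\|^p=\lambda\|u\|_q^q+F(u)$. Hence $D_{uu}\Phi_\lambda(u)(u,u)$ equals
\begin{equation}\label{H}
H_\lambda(u):=(\gamma-q)\lambda\|u\|_q^q-(\gamma-p)\|u\|^p .
\end{equation}

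We use the following standard facts, none of which needs regularity of $\partial\Omega$.
\begin{itemize}
\item Solutions of \eqref{P}, and $z$, are bounded (see \cite{GV} for $\gamma=p^*$) and belong to $C^1(\Omega)$ \cite{To}. Nontrivial nonnegative solutions are positive, by the Harnack inequality \cite{Tr}.
\item The $S^+$ property: if $v_n\rightharpoonup v$ in $X$ and $\langle-\Delta_pv_n,v_n-v\rangle\to0$, then $v_n\to v$ in $X$.
\item The lattice operations are continuous on $X$, and every integral functional $J(v)=\int L(x,v,\nabla v)$ considered below satisfies
\begin{equation}\label{lat}
J(u\vee v)+J(u\wedge v)=J(u)+J(v).
\end{equation}
\end{itemize}

\begin{prop}\label{pic}
Let $u\in X\cap L^\infty(\Omega)$ be positive, with $-\Delta_pu=\alpha u^{q-1}$ and $\alpha\in L^\infty(\Omega)$. For each $\delta>0$ there is $c>0$ such that, for all $0\le v\in X$,
$$
R_u(v):=\frac1p\|v\|^p-\frac1p\|u\|^p-\frac1q\int\alpha(v^q-u^q)\ \ge\ c\,\|(v-u-\delta)^+\|^p .
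$$
\end{prop}

\begin{proof}
Both sides are continuous in $v$, so we may take $v$ bounded. For $\varepsilon\in(0,1)$ set
$$
t=\frac{v+\varepsilon}{u+\varepsilon},\qquad\varphi=\frac1q(u+\varepsilon)(t^q-1)\in X .
$$
Then $\nabla\varphi=t^{q-1}\nabla v-\big(\frac{q-1}qt^q+\frac1q\big)\nabla u$. Define
$$
A(t)=\frac{q-1}qt^q+\frac1q-\frac1p,\qquad B(t)=\frac{p-1}p\,t^{\frac{(q-1)p}{p-1}} .
$$
For any $\theta\in(0,1]$, Young's inequality gives
\begin{align*}
r&:=\frac1p|\nabla v|^p-\frac1p|\nabla u|^p-|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\\
&\ge\frac1p|\nabla v|^p-t^{q-1}|\nabla u|^{p-1}|\nabla v|+A(t)|\nabla u|^p\\
&\ge\frac{1-\theta}p|\nabla v|^p+\big(A(t)-\theta^{-\frac1{p-1}}B(t)\big)|\nabla u|^p .
\end{align*}
We have $A(1)=B(1)$ and $(q-1)p/(p-1)<q$. So $A'-B'$ has the sign of $t-1$, whence $A>B$ for $t\ne1$; also $A/B\to\infty$ as $t\to\infty$. Taking $\theta=1$ shows that $r\ge0$ a.e.

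On $\{v>u+\delta\}$ we have $t\ge t_0:=1+\delta/(\|u\|_\infty+1)$, and $\inf_{t\ge t_0}A/B>1$. Taking $\theta<1$ close to $1$, we get on this set
$$
r\ge c(|\nabla v|^p+|\nabla u|^p)\ge c|\nabla(v-u)|^p,
$$
with constants independent of $v$ and $\varepsilon$. Integrating and using the equation,
$$
\frac1p\|v\|^p-\frac1p\|u\|^p-\int\alpha u^{q-1}\varphi\ge c\|(v-u-\delta)^+\|^p .
$$
Finally $u^{q-1}\varphi\to(v^q-u^q)/q$ boundedly as $\varepsilon\downarrow0$.
\end{proof}

\begin{cor}\label{comp}
Let $u,v\in X\cap L^\infty(\Omega)$ be positive, with $-\Delta_pu=\alpha u^{q-1}$, $-\Delta_pv=\beta v^{q-1}$ and $\alpha,\beta\in L^\infty(\Omega)$. If $\beta\le\alpha$ a.e. on $\{v>u\}$, then $v\le u$.
\end{cor}

\begin{proof}
By \eqref{lat},
$$
R_u(u\vee v)+R_v(u\wedge v)=-\frac1q\int_{\{v>u\}}(\alpha-\beta)(v^q-u^q)\le0 .
$$
Proposition \ref{pic} then gives $v\le u+\delta$ for every $\delta>0$.
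\end{proof}

\begin{prop}\label{plus}
If a positive solution $u$ of \eqref{P} minimizes $\Phi_\lambda$ over $[0,u]$, then $H_\lambda(u)>0$.
\end{prop}

\begin{proof}
Let $\chi\in C^1([0,\infty))$ with $\chi(0)=0$. As $\chi'(u)$ and $\chi(u)/u$ are bounded, $s\mapsto\Phi_\lambda(u-s\chi(u))$ is smooth near $s=0$. At $s=0$ its first derivative vanishes and its second derivative is $Q(\chi,\chi)$, where
$$
Q(\chi,\psi)=(p-1)\int\chi'(u)\psi'(u)|\nabla u|^p-\int\big[(q-1)\lambda u^{q-2}+(\gamma-1)fu^{\gamma-2}\big]\chi(u)\psi(u).
$$
By minimality, $Q(\chi,\chi)\ge0$ whenever $\chi\ge0$.

Let $\iota(s)=s$ and $\psi(s)=s\big((\delta-s)^+\big)^2$, where $\delta>0$ satisfies $(\gamma-p)K\delta^{\gamma-q}<(p-q)\lambda$. The set $\{u<\delta\}$ has positive measure, since otherwise the constant $u\wedge\delta=\delta$ would belong to $X$. Testing \eqref{P} with $\psi(u)$, we find
$$
Q(\iota,\psi)=\int\big[(p-q)\lambda-(\gamma-p)fu^{\gamma-q}\big]u^{q-1}\psi(u)>0 .
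$$
For small $\tau>0$ we have $\iota-\tau\psi\ge0$, and therefore
$$
H_\lambda(u)=Q(\iota,\iota)\ge2\tau Q(\iota,\psi)-\tau^2Q(\psi,\psi)>0 .\qedhere
$$
\end{proof}

\section{Existence of solutions in $(0,\Lambda]$}

The aim of this section is the following lemma, which is proved after three propositions.

\begin{lem}\label{L1}
We have $0<\Lambda<\infty$. For each $\lambda\in(0,\Lambda]$ there is a least positive solution $u_\lambda$. It is nondecreasing in $\lambda$, and $H_\lambda(u_\lambda)>0$.
\end{lem}

A \emph{supersolution} of \eqref{P} is a positive $\bar u\in X\cap L^\infty(\Omega)$ with $-\Delta_p\bar u\ge g_\lambda(x,\bar u)$ in the weak sense. For any positive $\bar u\in X\cap L^\infty(\Omega)$ define
\begin{equation}\label{E}
E_{\lambda,\bar u}(v)=\frac1p\|v\|^p-\int_\Omega\int_0^{v}g_\lambda(x,s^+\wedge\bar u)\,ds\,dx .
\end{equation}
This functional is coercive, weakly lower semicontinuous and equal to $\Phi_\lambda$ on $[0,\bar u]$. It is negative at $t\bar u$ for small $t>0$. So it has global minimizers, and they are nonzero. Testing with the negative part shows that they are nonnegative.

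\begin{prop}\label{interval}
If $\bar u$ is a supersolution of \eqref{P}, then every global minimizer $v$ of $E_{\lambda,\bar u}$ is a positive solution of \eqref{P}, lies in $[0,\bar u]$, and minimizes $\Phi_\lambda$ there.
\end{prop}

\begin{proof}
On $\{v>\bar u\}$ the right-hand side of the equation for $v$ is $g_\lambda(x,\bar u)$. Hence $\langle-\Delta_pv+\Delta_p\bar u,(v-\bar u)^+\rangle\le0$, so $v\le\bar u$. The rest follows from the remarks above.
\end{proof}

\begin{prop}\label{least}
If \eqref{P} has a supersolution, then it has a least positive solution $u_\lambda$. This solution lies below every supersolution, and $H_\lambda(u_\lambda)>0$.
\end{prop}

\begin{proof}
Positive solutions exist by Proposition \ref{interval}; let $u$ be any of them. Choose $t>0$ with $t^{p-q}+K(t\|z\|_\infty)^{\gamma-q}\le\lambda$ and put $v_0=tz$. Then
$$
-\Delta_pv_0=t^{p-q}v_0^{q-1}\le g_\lambda(x,v_0).
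$$
On $\{v_0>u\}$ we have $\lambda+fu^{\gamma-q}\ge t^{p-q}$, so $v_0\le u$ by Corollary \ref{comp}.

Define $v_{n+1}\in X$ as the unique solution of
$$
-\Delta_pv_{n+1}+K|v_{n+1}|^{\gamma-2}v_{n+1}=\lambda v_n^{q-1}+(f+K)v_n^{\gamma-1}.
$$
The right-hand side is nondecreasing in $v_n$, so weak comparison gives $v_n\le v_{n+1}\le u$. Thus $v_n$ is bounded in $X$ and converges in $L^\gamma(\Omega)$. By the $S^+$ property it converges in $X$ to a positive solution $u_\lambda\le u$. The sequence does not depend on $u$, so $u_\lambda$ is the least positive solution.

By Proposition \ref{interval}, $u_\lambda$ lies below every supersolution. The same proposition with $\bar u=u_\lambda$ shows that $u_\lambda$ minimizes $\Phi_\lambda$ over $[0,u_\lambda]$, and Proposition \ref{plus} applies.
\end{proof}

The next bound uses a negative power of the solution as a test function, in the manner of Mitidieri-Pohozaev \cite{MP}.

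\begin{prop}\label{finite}
Let $m=p(\gamma-q)/(p-q)$. If \eqref{P} has a positive solution, then
$$
\lambda^{\frac{\gamma-p}{p-q}}\int f\psi^m\le C\int|\nabla\psi|^m\qquad\mbox{for all }0\le\psi\in C_c^\infty(\Omega),
$$
where $C$ depends only on $p,q,\gamma$.
\end{prop}

\begin{proof}
Let $u$ be a positive solution and $\theta=(\gamma-p)/(\gamma-q)$, so that $m\theta=m-p$. Test \eqref{P} with $\psi^mu^{1-\gamma}$ and apply Young's inequality twice:
\begin{align*}
\lambda\int\psi^mu^{q-\gamma}+\int f\psi^m
&\le m\int\psi^{m-1}u^{1-\gamma}|\nabla u|^{p-1}|\nabla\psi|-(\gamma-1)\int\psi^mu^{-\gamma}|\nabla u|^p\\
&\le C\int(\psi^mu^{q-\gamma})^\theta|\nabla\psi|^p\\
&\le\lambda\int\psi^mu^{q-\gamma}+C\lambda^{-\frac\theta{1-\theta}}\int|\nabla\psi|^m .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{L1}]
The function $\bar u=(2\lambda)^{1/(p-q)}z$ satisfies $-\Delta_p\bar u=2\lambda\bar u^{q-1}$. For small $\lambda$ we have $K\|\bar u\|_\infty^{\gamma-q}\le\lambda$, so $\bar u$ is a supersolution. Hence $\Lambda>0$, and
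\begin{equation}\label{small}
u_\lambda\le(2\lambda)^{\frac1{p-q}}z\qquad\mbox{for small }\lambda .
\end{equation}
Approximating the indicator function of $\{f>0\}$ boundedly and a.e., we find $0\le\psi\in C_c^\infty(\Omega)$ with $\int f\psi^m>0$. So $\Lambda<\infty$ by Proposition \ref{finite}.

A positive solution for one parameter is a supersolution for all smaller ones. Proposition \ref{least} therefore gives $u_\lambda$, its monotonicity and $H_\lambda(u_\lambda)>0$ for $\lambda<\Lambda$. By \eqref{H} and $q<p$, these solutions are bounded in $X$. As $\lambda\uparrow\Lambda$ they increase to some $u\in X$, and they converge in $L^\gamma(\Omega)$ by dominated convergence. The $S^+$ property shows that $u$ is a positive solution of $(P_\Lambda)$. Thus Proposition \ref{least} applies at $\lambda=\Lambda$ too.
\end{proof}

\section{Existence of a second solution for $\lambda<\Lambda$}

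Here $\lambda\in(0,\Lambda)$ is fixed. The section ends with the proof of the next lemma.

\begin{lem}\label{L2}
The functional $\Phi_\lambda$ has a positive local minimizer in $X$. If $\gamma<p^*$, or if $\gamma=p^*$ and \eqref{F} holds, then \eqref{P} has at least two positive solutions.
\end{lem}

We first show that $u_\Lambda$ is a barrier for the energy.

\begin{prop}\label{barrier}
There is $r>0$ such that $\Phi_\lambda(v)\ge\Phi_\lambda(u_\Lambda)$ whenever $v\ge u_\Lambda$ and $\|v-u_\Lambda\|\le r$.
\end{prop}

\begin{proof}
Write $\bar u=u_\Lambda$, and use $R_{\bar u}$ with $\alpha=\Lambda+f\bar u^{\gamma-q}$. For $v\ge\bar u$,
$$
\Phi_\lambda(v)-\Phi_\lambda(\bar u)=R_{\bar u}(v)+\int_\Omega\int_{\bar u}^{v}s^{q-1}\big[\Lambda-\lambda-f(s^{\gamma-q}-\bar u^{\gamma-q})\big]\,ds\,dx .
$$
Choose $\delta>0$ such that $K\big((s+2\delta)^{\gamma-q}-s^{\gamma-q}\big)\le\Lambda-\lambda$ for $0\le s\le\|\bar u\|_\infty$, and put $h=(v-\bar u-\delta)^+$. Where $v\le\bar u+2\delta$, the inner integral is nonnegative. Elsewhere $h>\delta$, so $v\le Ch$ and the inner integral is at least $-Kv^\gamma/\gamma\ge-Ch^\gamma$. Proposition \ref{pic} and the Sobolev inequality give
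$$
\Phi_\lambda(v)-\Phi_\lambda(\bar u)\ge c\|h\|^p-C\|h\|^\gamma .
$$
Since $\|h\|\le\|v-\bar u\|$ and $\gamma>p$, the claim follows.
\end{proof}

\begin{cor}\label{locmin}
Every minimizer $v$ of $\Phi_\lambda$ over $[0,u_\Lambda]$ is a local minimizer of $\Phi_\lambda$ in $X$.
\end{cor}

\begin{proof}
If $y\to v$ in $X$, then $|y|\vee u_\Lambda\to u_\Lambda$. So for $y$ near $v$, \eqref{lat} and Proposition \ref{barrier} give
$$
\Phi_\lambda(y)=\Phi_\lambda(|y|\wedge u_\Lambda)+\Phi_\lambda(|y|\vee u_\Lambda)-\Phi_\lambda(u_\Lambda)\ge\Phi_\lambda(v).\qedhere
$$
\end{proof}

For the rest of the section put $u=u_\lambda$ and $f_0=\|f^+\|_\infty$. Define
\begin{equation}\label{cstar}
c_*=\infty\ \mbox{ if }\gamma<p^*,\qquad c_*=\frac1NS^{\frac Np}f_0^{-\frac{N-p}p}\ \mbox{ if }\gamma=p^*,
\end{equation}
where $S$ is the best constant in $S\|v\|_{p^*}^p\le\|v\|^p$.

\begin{prop}\label{bubble}
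Let $\gamma<p^*$, or let $\gamma=p^*$ and \eqref{F} hold. Then there is $0\le V\in X$ such that $\Phi_\lambda(u+tV)\to-\infty$ as $t\to\infty$ and
$$
\sup_{t\ge0}\Phi_\lambda(u+tV)<\Phi_\lambda(u)+c_* .
$$
\end{prop}

\begin{proof}
If $\gamma<p^*$, any $V\ge0$ with $F(V)>0$ will do. Let $\gamma=p^*$ and $x_0=0$; note that $a\gamma=N$. Take the Talenti function \cite{Ta}
$$
U(x)=b\big(1+|x|^{\frac p{p-1}}\big)^{-a},
$$
with $b>0$ chosen so that $\int_{\mathbb R^N}|\nabla U|^p=f_0\int_{\mathbb R^N}U^\gamma$. The common value is $Nc_*$. The rescaled function $U_\varepsilon(x)=\varepsilon^{-a}U(x/\varepsilon)$ satisfies
\begin{equation}\label{Ub}
U_\varepsilon^{p-1}\le C\varepsilon^a|x|^{p-N},\qquad|\nabla U_\varepsilon|^{p-1}\le C\varepsilon^a|x|^{1-N},
\end{equation}
and also
\begin{equation}\label{Ui}
\int_{\mathbb R^N}U_\varepsilon^{\gamma-1}=C\varepsilon^a,\qquad\int_{\mathbb R^N}|x|^\sigma U_\varepsilon^\gamma=C\varepsilon^\sigma .
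\end{equation}
The last integral converges because $\sigma\le a<N/(p-1)$. Now set
$$
\rho=\varepsilon^{\frac a{N-1}},\qquad V=\big(U_\varepsilon-U_\varepsilon(\rho)\big)^+ .
$$
The function $V$ is supported in $\overline{B_\rho}$. As $\varepsilon\to0$ we have $\rho\to0$, $\varepsilon/\rho\to0$ and $\rho^N=\rho\varepsilon^a=o(\varepsilon^\sigma)$. By \eqref{Ub},
\begin{equation}\label{Vb}
U_\varepsilon(\rho)\le C\rho,\qquad\int|\nabla V|^{p-1}\le C\rho^N,\qquad V\ge c\varepsilon^{-a}\ \mbox{ on }B_\varepsilon .
\end{equation}
For small $\varepsilon$ we have on $B_\rho$, uniformly in $\varepsilon$, that $f\ge f_0/2$, $c\le u\le C$ and $|\nabla u|\le C$.

By the mean value theorem, $|\nabla u+t\nabla V|^p\le t^p|\nabla V|^p+C(1+t^{p-1}|\nabla V|^{p-1})$ on $B_\rho$. Since $\|V\|^p\le Nc_*$, \eqref{Vb} gives
\begin{equation}\label{e1}
\|u+tV\|^p\le\|u\|^p+Nc_*t^p+C(1+t^{p-1})\rho^N .
\end{equation}
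Next, $U_\varepsilon^\gamma-V^\gamma\le\gamma U_\varepsilon(\rho)U_\varepsilon^{\gamma-1}$ on $\mathbb R^N$. Together with \eqref{Ui}, \eqref{Vb} and \eqref{F}, this yields
$$
F(V)=f_0\int V^\gamma-\int(f_0-f)V^\gamma\ge Nc_*-C\rho\varepsilon^a-o(\varepsilon^\sigma)=Nc_*-o(\varepsilon^\sigma).
$$
On $B_\rho$ we use $(u+tV)^\gamma\ge(tV)^\gamma+\gamma u(tV)^{\gamma-1}$ and $(u+tV)^q\ge(tV)^q$. With the lower bound for $V$ on $B_\varepsilon$, they give
\begin{align}
F(u+tV)&\ge F(u)+t^\gamma\big(Nc_*-o(\varepsilon^\sigma)\big)+ct^{\gamma-1}\varepsilon^a-C\rho^N,\label{e2}\\
\|u+tV\|_q^q&\ge\|u\|_q^q+ct^q\varepsilon^{N-aq}-C\rho^N.\label{e3}
\end{align}
From \eqref{e1}--\eqref{e3} and the definition of $\sigma$ we obtain, uniformly in $t\ge0$,
$$
\Phi_\lambda(u+tV)-\Phi_\lambda(u)\le Nc_*\Big(\frac{t^p}p-\frac{t^\gamma}\gamma\Big)-c\min\{t^q,t^{\gamma-1}\}\varepsilon^\sigma+(1+t^\gamma)\,o(\varepsilon^\sigma).
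$$
The first term on the right has its maximum $c_*$ only at $t=1$. For small $\varepsilon$, the right-hand side is thus at most $c_*-c\varepsilon^\sigma$ on $[\frac12,2]$ and at most $c_*-c$ elsewhere, and it tends to $-\infty$ as $t\to\infty$.
\end{proof}

To keep critical points above $u$, put $\tilde g(x,s)=g_\lambda(x,s\vee u(x))$ and
\begin{equation}\label{Psi}
\tilde G(x,s)=G_\lambda(x,u)+\int_u^s\tilde g(x,t)\,dt,\qquad\Psi(v)=\frac1p\|v\|^p-\int\tilde G(x,v).
\end{equation}
Then $\Psi=\Phi_\lambda$ on $\{v\ge u\}$. Testing with $(u-v)^+$ shows that every critical point $v$ of $\Psi$ satisfies $v\ge u$, and hence is a positive solution of \eqref{P}.

\begin{prop}\label{PS}
Suppose that $u$ is the only positive solution of \eqref{P}. If $D\Psi(v_n)\to0$ and $\Psi(v_n)\to d<\Psi(u)+c_*$, then a subsequence of $v_n$ converges to $u$ in $X$.
\end{prop}

\begin{proof}
Since $s\tilde g(x,s)-\gamma\tilde G(x,s)\ge-C(1+|s|^q)$, we have
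$$
\gamma\Psi(v_n)-D\Psi(v_n)v_n\ge\Big(\frac\gamma p-1\Big)\|v_n\|^p-C(1+\|v_n\|^q).
$$
So $v_n$ is bounded, and we may assume $v_n\rightharpoonup v$ in $X$ and $v_n\to v$ a.e. Moreover $-\Delta_pv_n$ is the sum of a bounded sequence in $L^1(\Omega)$ and a null sequence in $X^*$. By Boccardo-Murat \cite{BM}, this implies $\nabla v_n\to\nabla v$ a.e. along a subsequence. Hence $v$ is a critical point of $\Psi$, and so $v=u$.

Put $h_n=v_n-u$ and $k=\max\{q,\gamma-1\}<\gamma$. As $u$ is bounded, for all $h\in\mathbb R$,
$$
\big|\gamma\tilde G(x,u+h)-f(h^+)^\gamma\big|+\big|(u+h)\tilde g(x,u+h)-f(h^+)^\gamma\big|\le C(1+|h|^k).
$$
Vitali's theorem, and the Brezis-Lieb lemma \cite{BL} applied to the gradients, give
$$
d=\Psi(u)+\frac1p\|h_n\|^p-\frac1\gamma F(h_n^+)+o(1),\qquad\|h_n\|^p=F(h_n^+)+o(1).
$$
Let $\|h_n\|^p\to\ell$ along a subsequence. If $\gamma<p^*$, then $F(h_n^+)\to0$ and $\ell=0$. If $\gamma=p^*$, then $\ell\le f_0(\ell/S)^{\gamma/p}$, so $\ell=0$ or $\ell\ge Nc_*$. The second case is excluded by $d=\Psi(u)+\ell/N$.
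\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Proposition \ref{interval} with $\bar u=u_\Lambda$ and Corollary \ref{locmin} give a positive local minimizer of $\Phi_\lambda$. Assume for contradiction that $u$ is the only positive solution. Then $u$ is this local minimizer.

For $v\le u$, convexity gives
$$
\Psi(v)-\Psi(u)=\frac1p\|v\|^p-\frac1p\|u\|^p-\langle-\Delta_pu,v-u\rangle\ge0 .
$$
By \eqref{lat}, $\Psi(v)\ge\Phi_\lambda(v\vee u)$ for all $v\in X$. So there is $r>0$ with $\Psi(v)\ge\Psi(u)$ for $\|v-u\|\le2r$.

We claim that $\inf_{\|v-u\|=r}\Psi(v)>\Psi(u)$. Otherwise Ekeland's principle, applied on the closed ball of radius $2r$ about $u$, gives a Palais-Smale sequence at level $\Psi(u)$ with $\|v_n-u\|\to r$. This contradicts Proposition \ref{PS}.

Now take $V$ from Proposition \ref{bubble}, and consider paths joining $u$ to $u+TV$ with $T$ large. The mountain pass theorem without the Palais-Smale condition \cite{BN} gives a Palais-Smale sequence at a level $d$ with $\Psi(u)<d<\Psi(u)+c_*$. Proposition \ref{PS} forces $d=\Psi(u)$, a contradiction.
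\end{proof}

\section{Behavior of $u_\lambda$ as $\lambda\downarrow0$}

\begin{lem}\label{L3}
Let $y_\lambda=\lambda^{-1/(p-q)}u_\lambda$. Then $|y_\lambda-z|\le C\lambda^{\frac{\gamma-p}{p-q}}z$ for small $\lambda$, and $y_\lambda\to z$ in $X$ as $\lambda\downarrow0$.
\end{lem}

\begin{proof}
We have $-\Delta_py_\lambda=\alpha_\lambda y_\lambda^{q-1}$ with $\alpha_\lambda=1+fu_\lambda^{\gamma-q}/\lambda$. By \eqref{small},
$$
|\alpha_\lambda-1|\le\eta:=C\lambda^{\frac{\gamma-p}{p-q}} .
$$
Since $-\Delta_p(tz)=t^{p-q}(tz)^{q-1}$, Corollary \ref{comp} gives
$$
(1-\eta)^{\frac1{p-q}}z\le y_\lambda\le(1+\eta)^{\frac1{p-q}}z
$$
for small $\lambda$, which is the first claim. It follows that $-\Delta_py_\lambda\to z^{q-1}$ uniformly, so $y_\lambda\to z$ in $X$ by the $S^+$ property.
\end{proof}

\section{Two examples in the ball}

In this section $\Omega$ is the unit ball and $N\ge2$. By Proposition \ref{radial}, each positive solution $w$ is radial and decreasing. We write $M(r)=r^{N-1}|w'(r)|^{p-1}$. Constants are independent of $\lambda$ and $w$.

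\begin{lem}\label{L4}
If $\gamma=p^*$ and $f=1-\frac12|x|^\sigma$, then $u_\lambda$ is the only positive solution of \eqref{P} for small $\lambda$.
\end{lem}

\begin{lem}\label{L5}
If $\gamma<p^*$ and $f\equiv1$, then for $\lambda\le\Lambda$ close to $\Lambda$ every positive solution $w$ of \eqref{P} satisfies $H_\lambda(w)>0$.
\end{lem}

The first lemma rests on two propositions, both stated under its hypotheses. We shall use the identities
$$
a\gamma=N,\qquad a(\gamma-p)=p,\qquad\sigma=N-ak,\quad\mbox{where }k=\max\{q,\gamma-1\}.
$$

\begin{prop}\label{tail}
There are $\delta_0,C_1>0$ with the following property. If $w$ is a positive solution, $r\in[0,1)$, and $t^aw(t)\le\delta_0$ for all $t\in[r,1]$, then
$$
w(r)^{p-1}\le C_1\big(r^{p-N}M(r)+\lambda w(r)^{q-1}\big).
$$
For $r=0$ the first term on the right is read as $0$.
\end{prop}

\begin{proof}
Put $b=w(r)$. For $t\in[r,1]$ we have $w(t)\le\min\{b,\delta_0t^{-a}\}$. Since $N-a(\gamma-1)=a>0$, \eqref{flux} gives
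$$
M(t)\le M(r)+\lambda b^{q-1}t^N+Ct^N\min\{b,\delta_0t^{-a}\}^{\gamma-1}.
$$
Since $a(\gamma-1)>p$, the substitution $t=(\delta_0/b)^{1/a}s$ shows that
$$
\int_0^\infty\big(t\min\{b,\delta_0t^{-a}\}^{\gamma-1}\big)^{\frac1{p-1}}dt=C\delta_0^{\frac{\gamma-p}{p-1}}b .
$$
Insert both facts into $b=\int_r^1(t^{1-N}M(t))^{1/(p-1)}dt$. We get
$$
b\le C\big(r^{p-N}M(r)\big)^{\frac1{p-1}}+C(\lambda b^{q-1})^{\frac1{p-1}}+C\delta_0^{\frac{\gamma-p}{p-1}}b,
$$
with $C$ independent of $\delta_0$. For small $\delta_0$ the last term is absorbed on the left.
\end{proof}

\begin{prop}\label{nobubble}
For small $\lambda$, every positive solution satisfies $w(0)^{p-q}\le C_1\lambda$.
\end{prop}

\begin{proof}
Note that $(\gamma-1)(N-p)>N(p-1)$. So we can fix $\delta\in(0,\delta_0]$ such that
$$
\theta=4C_1\delta^{\gamma-p},\qquad\beta=\frac{N-p-\theta}{p-1}\qquad\mbox{satisfy}\qquad\beta(\gamma-1)>N .
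$$
By Proposition \ref{tail} with $r=0$, it suffices to prove that $t^aw(t)\le\delta$ on $[0,1]$. Suppose not, and let $\tau\in(0,1)$ be the last point at which $\tau^aw(\tau)=\delta$.

Let $\eta\in(0,\delta)$, to be chosen later, and assume
$$
\lambda\le\min\{\eta^{\gamma-q},\ \eta^{p-q}/(2C_1)\}.
$$
As $w(\tau)>\delta$, there is $\rho\in(\tau,1)$ with $w(\rho)=\eta$. The constants below do not depend on $\eta$.

On $(0,\rho]$ we have $w\ge\eta$, so $M'\le2r^{N-1}w^{\gamma-1}$. By \eqref{univ}, $w\le Cr^{-a}$, and hence $M(\tau)\le C\tau^a$. On $[\tau,\rho]$, Proposition \ref{tail} gives $w^{p-1}\le2C_1r^{p-N}M$. Since $w^{\gamma-p}\le\delta^{\gamma-p}r^{-p}$ there, we get $M'\le\theta M/r$. Therefore
$$
M(r)\le C\tau^a(r/\tau)^\theta,\qquad w(r)\le C\tau^{-a}(r/\tau)^{-\beta}\qquad\mbox{on }[\tau,\rho].
$$
Use this bound on $[\tau,\rho]$ and $w\le Cr^{-a}$ on $(0,\tau]$. For each fixed $j\in[\gamma-1,\gamma)$ they give
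$$
\int_0^\rho r^{N-1}w^j\,dr\le C\tau^{N-aj}.
$$
Taking $j=\gamma-1$, and then $j=k$ together with $w^q\le\eta^{q-k}w^k$, we obtain
$$
M(\rho)\le C\tau^a\le C\tau^\sigma,\qquad\int_0^\rho r^{N-1}w^q\,dr\le C\eta^{q-k}\tau^\sigma .
$$

The left-hand side of the Pohozaev identity \eqref{poh} at $r=\rho$ is at least $-a\eta M(\rho)$. Consequently
$$
\frac\sigma{2\gamma}\int_0^\rho r^{N-1+\sigma}w^\gamma\,dr\le a\eta M(\rho)+\frac{N\lambda}q\int_0^\rho r^{N-1}w^q\,dr\le C(\eta+\lambda\eta^{q-k})\tau^\sigma .
$$
Since $w\ge\delta\tau^{-a}$ on $(0,\tau)$, the first integral is at least $\delta^\gamma\tau^\sigma/(N+\sigma)$. Thus $c\le\eta+\lambda\eta^{q-k}$. This is false if we fix $\eta$ small and then take $\lambda$ small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
Let $w$ be a positive solution and $j=(p+q)/2$. By Proposition \ref{nobubble}, $u_\lambda\le w\le(C_1\lambda)^{1/(p-q)}$. For small $\lambda$, the function $s\mapsto g_\lambda(x,s)/s^{j-1}$ is nonincreasing on $(0,(C_1\lambda)^{1/(p-q)}]$, because $(\gamma-j)s^{\gamma-q}\le(j-q)\lambda$ there. Since $u_\lambda'(1)<0$, the number $T=\sup w/u_\lambda\ge1$ is finite. Then
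$$
-\Delta_pw\le T^{j-1}g_\lambda(x,u_\lambda)=-\Delta_p\big(T^{\frac{j-1}{p-1}}u_\lambda\big).
$$
Weak comparison gives $T\le T^{(j-1)/(p-1)}$. Hence $T=1$ and $w=u_\lambda$.
\end{proof}

For the second lemma we first look at the endpoint.

\begin{prop}\label{endpoint}
If $\gamma<p^*$ and $f\equiv1$, then every positive solution $w$ of $(P_\Lambda)$ satisfies $H_\Lambda(w)>0$.
\end{prop}

\begin{proof}
Take $\lambda_n>\Lambda$ with $\lambda_n\to\Lambda$, and let $v_n$ be a global minimizer of $E_{\lambda_n,w}$. The functions $-\Delta_pv_n$ are uniformly bounded. By Lieberman's estimate \cite{L}, a subsequence converges in $C^1(\overline\Omega)$ to a global minimizer $v$ of $E_{\Lambda,w}$. By Proposition \ref{interval}, $v\le w$ is a positive solution of $(P_\Lambda)$ which minimizes $\Phi_\Lambda$ over $[0,w]$.

Suppose that $v\ne w$. Both functions are radial, and $g_\Lambda$ is increasing in $s$. So \eqref{flux} gives $|v'|\le|w'|$ and $|v'(1)|<|w'(1)|$, whence $w-v\ge c(1-|x|)$ for some $c>0$. By $C^1$ convergence, $0\le v_n\le w$ for large $n$. Then $v_n$ is a positive solution of $(P_{\lambda_n})$, which contradicts $\lambda_n>\Lambda$. Thus $v=w$, and Proposition \ref{plus} applies.
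\end{proof}

\begin{proof}[Proof of Lemma \ref{L5}]
Let $w$ be a positive solution with $\lambda\le\Lambda$. By \eqref{univ}, $w\le C$ on $[\frac12,1]$. As $M$ is increasing,
$$
w(\tfrac12)=\int_{1/2}^1(t^{1-N}M(t))^{\frac1{p-1}}dt\ge\tfrac12M(\tfrac12)^{\frac1{p-1}} .
$$
So $M(\frac12)\le C$, and then $M(1)\le C$ by \eqref{flux}. Since $\gamma<p^*$, both coefficients on the right of \eqref{poh} are positive. Taking $r=1$ gives $\|w\|_\gamma\le C$, and hence $\|w\|\le C$.

If the lemma fails, there are $\lambda_n\to\Lambda$ and positive solutions $w_n$ of $(P_{\lambda_n})$ with $H_{\lambda_n}(w_n)\le0$. By the compact embedding and the $S^+$ property, a subsequence converges in $X$ to a solution $w\ge u_{\Lambda/2}$ of $(P_\Lambda)$. Then $H_\Lambda(w)\le0$, contrary to Proposition \ref{endpoint}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
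The bounds on $\Lambda$ and item \textbf{(i)} follow from Lemma \ref{L1} and \eqref{H}. Item \textbf{(ii)} is Lemma \ref{L2}; the inequality $w_\lambda\ge u_\lambda$ holds because $u_\lambda$ is the least positive solution. Item \textbf{(iii)} is Lemma \ref{L3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Item \textbf{(i)} follows from Lemmas \ref{L1} and \ref{L4}. Item \textbf{(ii)} follows from Lemma \ref{L5} and \eqref{H}.
\end{proof}

\appendix
\section{}

Let $B$ be the unit ball and $N\ge2$. We use the local symmetry theorem of Brock \cite{B} (see also \cite{BT}), in the following form. Let $h(r,s)$ be continuous on $[0,1]\times[0,\infty)$ and nonincreasing in $r$. Let $w\in C^1(\overline B)$ be a positive weak solution of $-\Delta_pw=h(|x|,w)$ vanishing on $\partial B$. Then $\{x\in B:\nabla w\ne0\}$ is a disjoint union of at most countably many annuli $\{r_i<|x-x_i|<R_i\}$ with $r_i\ge0$, and on each of them $w$ is a decreasing function of $|x-x_i|$.

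\begin{prop}\label{radial}
Let $\Omega=B$, and let $f$ be one of the two weights of Theorem \ref{T2}. Every positive solution $w$ of \eqref{P} is radial and decreasing. With $a=(N-p)/p$ and $r\in(0,1]$, it satisfies
\begin{equation}\label{flux}
M(r):=r^{N-1}|w'(r)|^{p-1}=\int_0^rt^{N-1}g_\lambda(t,w)\,dt,
\end{equation}
\begin{equation}\label{univ}
w(r)\le Cr^{-\frac p{\gamma-p}},
\end{equation}
where $C$ is independent of $\lambda$ and $w$. Moreover
\begin{multline}\label{poh}
\frac{p-1}pr^N|w'|^p-aMw+r^NG_\lambda(r,w)\\
=\int_0^rt^{N-1}\Big[\lambda\Big(\frac Nq-a\Big)w^q+\Big(\Big(\frac N\gamma-a\Big)f+\frac{tf'}\gamma\Big)w^\gamma\Big]dt .
\end{multline}
\end{prop}

\begin{proof}
By \cite{L}, $w\in C^1(\overline B)$, and by the Hopf lemma \cite{V}, $\nabla w\ne0$ near $\partial B$. So one of the annuli in Brock's theorem is $\{r_0<|x|<1\}$, and $\nabla w=0$ on $\{|x|=r_0\}$. If $r_0>0$, integrating the equation over $B_{r_0}$ gives $\int_{B_{r_0}}g_\lambda(x,w)=0$, which is impossible because $f\ge\frac12$. Hence $w$ is radial and decreasing, and \eqref{flux} follows by integration.

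From \eqref{flux} and monotonicity, $M(r)\ge r^Nw(r)^{\gamma-1}/(2N)$. This says that $\big(w^{-\frac{\gamma-p}{p-1}}\big)'\ge cr^{\frac1{p-1}}$, and integration gives \eqref{univ}.

Finally, $r^N|w'|^p=M^{\frac p{p-1}}r^{\frac{p-N}{p-1}}$ and $M'=r^{N-1}g_\lambda$. So the left-hand side of \eqref{poh} has derivative $r^{N-1}(NG_\lambda-awg_\lambda+r\partial_rG_\lambda)$, which is the integrand on the right. Both sides tend to $0$ as $r\downarrow0$.
\end{proof}

\begin{table}[h]
\centering
\begin{tabular}{|c|c||c|c|}
\hline
$X,\ \Phi_\lambda,\ F,\ z,\ \Lambda$ & Section 1 & $R_u$ & Proposition \ref{pic}\\ \hline
$a,\ \sigma$ & \eqref{sigma} & $E_{\lambda,\bar u}$ & \eqref{E}\\ \hline
$K,\ g_\lambda,\ G_\lambda$ & Section 2 & $c_*,\ \Psi$ & \eqref{cstar}, \eqref{Psi}\\ \hline
$H_\lambda$ & \eqref{H} & $M$ & \eqref{flux}\\ \hline
\end{tabular}
\caption{Notation}
\end{table}

\begin{thebibliography}{99}

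\bibitem{A} S. Alama, Semilinear elliptic equations with sublinear indefinite nonlinearities, Adv. Differential Equations 4 (1999), 813--842.

\bibitem{ABC} A. Ambrosetti, H. Brezis, G. Cerami, Combined effects of concave and convex nonlinearities in some elliptic problems, J. Funct. Anal. 122 (1994), 519--543.

\bibitem{AGP} A. Ambrosetti, J. Garc\'ia Azorero, I. Peral, Multiplicity results for some nonlinear elliptic equations, J. Funct. Anal. 137 (1996), 219--242.

\bibitem{BM} L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, Nonlinear Anal. 19 (1992), 581--597.

\bibitem{BF} L. Brasco, G. Franzina, Convexity properties of Dirichlet integrals and Picone-type inequalities, Kodai Math. J. 37 (2014), 769--799.

\bibitem{BL} H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983), 486--490.

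\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{B} F. Brock, Continuous rearrangement and symmetry of solutions of elliptic problems, Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.

\bibitem{BT} F. Brock, P. Tak\'a\v c, Symmetry and stability of non-negative solutions to degenerate elliptic equations in a ball, arXiv:1912.09324.

\bibitem{BW} K. J. Brown, T.-F. Wu, A fibering map approach to a semilinear elliptic boundary value problem, Electron. J. Differential Equations 2007, No. 69.

\bibitem{FGU1} D. G. de Figueiredo, J.-P. Gossez, P. Ubilla, Multiplicity results for a family of semilinear elliptic problems under local superlinearity and sublinearity, J. Eur. Math. Soc. 8 (2006), 269--286.

\bibitem{FGU2} D. G. de Figueiredo, J.-P. Gossez, P. Ubilla, Local ``superlinearity'' and ``sublinearity'' for the $p$-Laplacian, J. Funct. Anal. 257 (2009), 721--752.

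\bibitem{DS} J. I. D\'iaz, J. E. Sa\'a, Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 521--524.

\bibitem{GMP} J. Garc\'ia Azorero, J. Manfredi, I. Peral, Sobolev versus H\"older local minimizers and global multiplicity for some quasilinear elliptic equations, Commun. Contemp. Math. 2 (2000), 385--404.

\bibitem{GP} J. Garc\'ia Azorero, I. Peral, Some results about the existence of a second positive solution in a quasilinear critical problem, Indiana Univ. Math. J. 43 (1994), 941--957.

\bibitem{GV} M. Guedda, L. V\'eron, Quasilinear elliptic equations involving critical Sobolev exponents, Nonlinear Anal. 13 (1989), 879--902.

\bibitem{I} Y. Il'yasov, On nonlocal existence results for elliptic equations with convex-concave nonlinearities, Nonlinear Anal. 61 (2005), 211--236.

\bibitem{L} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. 12 (1988), 1203--1219.

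\bibitem{MP} E. Mitidieri, S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, Proc. Steklov Inst. Math. 234 (2001).

\bibitem{MPSY} S. Mosconi, K. Perera, M. Squassina, Y. Yang, The Brezis-Nirenberg problem for the fractional $p$-Laplacian, Calc. Var. Partial Differential Equations 55 (2016), Art. 105.

\bibitem{SM} K. Silva, A. Macedo, Local minimizers over the Nehari manifold for a class of concave-convex problems with sign changing nonlinearity, arXiv:1706.06686.

\bibitem{Ta} G. Talenti, Best constant in Sobolev inequality, Ann. Mat. Pura Appl. 110 (1976), 353--372.

\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, J. Differential Equations 51 (1984), 126--150.

\bibitem{Tr} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, Comm. Pure Appl. Math. 20 (1967), 721--747.

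\bibitem{V} J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, Appl. Math. Optim. 12 (1984), 191--202.

\bibitem{Z} W. Zhang, Existence and multiplicity of solutions for fractional $p$-Laplacian equation involving critical concave-convex nonlinearities, arXiv:2308.07141.

\end{thebibliography}

\end{document}
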